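\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}
\title{A note on the electrical laws of a stretched Isolated Horizon to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohm's law and Joule's law are known to hold as identities on an Isolated
Horizon. We extend them to a sequence of laws for a timelike membrane, placed
at affine height $h$, that replaces the horizon. The law of order $N$ is local,
defines a well-posed problem, produces nonnegative heat, and reproduces the
exterior test Maxwell field with error $O(h^{N+1})$. The horizon may rotate, and
neither axisymmetry nor a Killing vector is assumed. A constant resistivity
gives convergence in energy only if it equals $4\pi$, and for surface gravity
$\kappa>0$ the error is then generically of first order exactly. For static
spherical black holes, the law of order $N$ recovers the quasinormal modes with
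damping rate below $(N+1)\kappa$, away from a discrete set of frequencies, and
this range is sharp. Every finite law of the same accuracy must contain the
relaxation rates $\kappa,2\kappa,\dots,N\kappa$.

\textbf{Keywords}: Isolated Horizon, membrane paradigm, stretched horizon,
electrical laws, quasinormal modes
\end{abstract}

\maketitle

\section{Introduction}

Much of black hole physics rests on replacing the hole by a surface with
simple physical properties. The event horizon is an awkward surface for this
purpose, because it can be located only after the whole future is known.
The (Weakly) Isolated Horizons of Ashtekar and collaborators \cite{ak,abl}
avoid this difficulty. They describe a hole that is itself in equilibrium,
while its surroundings may be distorted and may radiate.

Damour \cite{damour} and Znajek \cite{znajek} discovered that a horizon
conducts like a sheet of resistivity $4\pi$. Chen, Wu and Gao \cite{cwg}
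derived Ohm's law and Joule's law for axisymmetric Isolated Horizons. Such laws
are identities obeyed by a regular field on a null surface. The membrane
paradigm makes a stronger claim \cite{ms,tpm,pw}: one may remove a layer next
to the horizon, impose Ohm's law on the resulting timelike ``stretched
horizon'', and still obtain the right exterior field. For Schwarzschild
spacetime, Bachelot \cite{bachelot} gave a rigorous justification based on
scattering theory.

The replacement is only approximate, since the true conductivity changes with
height \cite{il}. De Boer, Heller and Pinzani-Fokeeva \cite{bhp} found that the
usual membrane condition misses the quasinormal modes whose damping rate
exceeds the surface gravity $\kappa$. They suggested that finitely many
corrections to the conductivity might widen this range. However, as we shall
see, every truncation of the perturbation series beyond Ohm's law produces
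negative heat at high multipoles. The problem is to correct Ohm's law without
losing Joule's law.

We solve this problem at every order, without symmetry assumptions, and prove
that the resulting membranes reproduce the exterior field. We also prove
converse statements. One of them shows that the Hawking temperature, which
Ref.~\cite{cwg} examined through a Carnot cycle, is already encoded in any
sufficiently accurate electrical law.

Several tools are borrowed. Stable effective boundary conditions have been
studied for thin coatings in flat space \cite{hj} and for outer boundaries in
general relativity \cite{bs}. Reducing a thin layer by polynomials goes back
at least to Ref.~\cite{vb}. Our coupling term and interpolation operator come
from the discontinuous Galerkin method \cite{lr}. The rates $n\kappa$ are
familiar from horizon modes and pole-skipping \cite{zc,bdv}. The difficulty
particular to a horizon is that the energy degenerates there, and the isolation
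conditions are what make our estimates uniform in the height of the membrane.
To our knowledge, these laws, their error bounds and the necessity of their
relaxation rates have not appeared before.

Section II prepares the geometry and the field equations. Section III
constructs the electrical laws and proves their accuracy. Section IV treats
relaxation rates and quasinormal modes, and Section V discusses the scope of
the results.

\section{Isolated Horizon and the Maxwell field near it}

In this section we put Maxwell's equations in a form whose energy remains
under control at the horizon. The signature is $(-,+,+,+)$, the units are
Gaussian, and the Maxwell field is a source-free test field.

A Weakly Isolated Horizon is a null hypersurface $H\cong S\times\mathbb R$,
$S=S^2$, with a non-expanding null normal $l$, on which Einstein's equation, an
energy condition and $[\pounds_l,D_a]l^b=0$ hold \cite{ak}. We use only two
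standard consequences. The generators of $H$ have no expansion or shear, and
the surface gravity $\kappa$ is constant. The constant $B_t$ of
Ref.~\cite{cwg} is absorbed into $l$.

In Bondi-like coordinates \cite{krishnan}, with $H=\{r=0\}$, the metric is
\begin{equation}
ds^2=-2U du^2+2\,du\,dr+q_{AB}(dx^A-X^Adu)(dx^B-X^Bdu),
\end{equation}
where $U=\kappa r+O(r^2)$ and $X=X^A\partial_A=O(r)$. The coefficients are
smooth and may depend on all four coordinates. Let $dA_r$ be the area element
of $q_{AB}$; then $dA_0$ is independent of $u$. We treat two cases together:
\begin{itemize}
\item[(I)] $\kappa>0$. Set $k=\partial_u$ and $p=1$.
\item[(II)] $\kappa=0$ and $\partial_r^2U>0$ on $H$. Set $k=\partial_u+X$ and
$p=2$.
\end{itemize}
In both cases $k$ is tangent to the surfaces of constant $r$, and near $H$
\begin{equation}
V:=-\tfrac12 g(k,k)=r^p\times(\text{a smooth positive function}).
\end{equation}
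Our membrane will move along $k$, so it corotates with the horizon.

With $w=(V/U)^{1/2}=1+O(r)$, define the null vectors
\begin{equation}
l=\frac{k+w\nabla r}{2},\qquad n=\frac{k-w\nabla r}{2V}.
\end{equation}
They satisfy
\begin{equation}
g(l,n)=-1,\quad k=l+Vn,\quad l(r)=V/w,\quad n(r)=-1/w. \label{tet}
\end{equation}
Both are smooth up to $H$, where $l=\partial_u$. Indeed,
$\nabla r=\partial_u+X+2U\partial_r$, so in case (I) the numerator of $n$
vanishes on $H$, and in case (II) $n=-\partial_r$. Complete the tetrad by
$m,\bar m$, which satisfy $m(r)=0$.

From now on we use the coordinates $(t,r,x^A)$ with $t=u-r$. The slices
$\Sigma_t$ are spacelike up to $H$, because $g^{tt}=-2+2U$. We work in a fixed
small collar $0\le r\le 2h_0$, with $h_0\le1$, during $0\le t\le T$. We assume
that $t$ and $k$ extend to the rest of the exterior as a time function with
spacelike slices and a future timelike field. We also assume that this slab
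lies in the domain of dependence of $\Sigma_0$, and that the causal future of a
compact set meets it in a compact set.

Put $\Phi_0=F(l,m)$, $\Phi_1=\frac12[F(l,n)+F(\bar m,m)]$ and
$\Phi_2=F(\bar m,n)$. Maxwell's equations state that the following expressions
vanish \cite{exact}:
\begin{align}
\mathcal M_0&=n(\Phi_0)-m(\Phi_1)+(\mu-2\gamma)\Phi_0+2\tau\Phi_1-\sigma\Phi_2,
\nonumber\\
\mathcal M_1&=l(\Phi_1)-\bar m(\Phi_0)-(\hat\pi-2\alpha)\Phi_0-2\rho\Phi_1
+\hat\kappa\Phi_2,\nonumber\\
\mathcal M_1'&=n(\Phi_1)-m(\Phi_2)-\nu\Phi_0+2\mu\Phi_1+(\tau-2\beta)\Phi_2,
\nonumber\\
\mathcal M_2&=l(\Phi_2)-\bar m(\Phi_1)+\lambda\Phi_0-2\hat\pi\Phi_1
+(2\varepsilon-\rho)\Phi_2. \label{np}
\end{align}
Hats distinguish two spin coefficients from the numbers $\pi$ and $\kappa$. On
$H$ we have $\hat\kappa=\rho=\sigma=0$. We choose the phase of $m$ so that
$2\varepsilon=\kappa$ on $H$, and extend it by
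$g(\bar m,\nabla_{\partial_r}m)=0$. The remaining phase changes do not depend on
$r$, so it is meaningful to call a spin-weighted field a polynomial in $r$.

Define $a>0$ by $a^2dA_0=dA_r/w$, put $\varphi=a(\Phi_0,\Phi_1,\Phi_2)$, and set
\begin{equation}
L\varphi:=wa\,(\mathcal M_0,\ \mathcal M_1+V\mathcal M_1',\ V\mathcal M_2)
=(G^t\partial_t+G^r\partial_r+G^A\nabla_A+B)\varphi .
\end{equation}
Here $\nabla_A$ is a unitary connection on the spin-weighted bundles over $S$,
independent of $r$. The principal part of $L$ is the Hermitian matrix of vector
fields
\begin{equation}
w\begin{pmatrix} n&-m&0\\ -\bar m&k&-Vm\\ 0&-V\bar m&Vl\end{pmatrix}.
\label{princ}
\end{equation}
Without the factor $w$, its quadratic form in $\Phi$ is the energy current
$J^a=-2\pi T^a{}_bk^b$.

For $r>0$, the system $L\varphi=0$ says that the electric and magnetic
four-currents are parallel to $k$. This formulation defines a symmetric
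hyperbolic system, with energy current $J^a$, outside the collar as well. The
four-currents are conserved, so they are transported along $k$ and vanish if
they vanish initially. Since $k(r)=0$, this remains true on any region $r>h$,
whatever the boundary condition.

Write $|\varphi|_V^2=|\varphi_0|^2+|\varphi_1|^2+V|\varphi_2|^2$. We need three
properties of $L$, all uniform up to $H$.

\textbf{(P1)} $G^r=\mathrm{diag}(-1,0,V^2)$, and
$\varphi^\dagger G^t\varphi$ is comparable to $|\varphi|_V^2$.

The first assertion follows from Eqs.~(\ref{tet}) and (\ref{princ}). For the
second, $G^t/w$ is the sum of the block
$\left(\begin{smallmatrix}n(t)&-m(t)\\-\bar m(t)&l(t)\end{smallmatrix}\right)$
acting on $(\varphi_0,\varphi_1)$ and $V$ times the same block acting on
$(\varphi_1,\varphi_2)$. This block has positive diagonal entries and
determinant $-g^{tt}/2>0$.

\textbf{(P2)} If $G$ is any of $G^t,G^A,B$, then
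$|\chi^\dagger G\varphi|\le C|\chi|_V|\varphi|_V$.

The last row of $L$ is $V$ times an operator with smooth coefficients. The only
entries of the last column without a factor $V$ come from $\sigma$ and
$\hat\kappa$. These are $O(r)=O(V^{1/2})$, and this is where isolation is used.

\textbf{(P3)} With divergences taken with respect to $dt\,dr\,dA_0$,
\begin{equation}
2\,\mathrm{Re}\,\varphi^\dagger L\varphi=
\partial_t(\varphi^\dagger G^t\varphi)+\partial_r(\varphi^\dagger G^r\varphi)
+\nabla_A(\varphi^\dagger G^A\varphi)+\varphi^\dagger Z\varphi,\qquad
|\varphi^\dagger Z\varphi|\le2\Lambda\,\varphi^\dagger G^t\varphi. \label{id}
\end{equation}

Here $Z=B+B^\dagger-\partial_tG^t-\partial_rG^r-\nabla_AG^A$. It obeys the bound
in (P2), because $\partial_r(V^2)$ and the $t$ and $x^A$ derivatives of $V$ are
$O(V)$. Comparing with $\nabla_aJ^a=-2\pi T^{ab}\nabla_ak_b$ for Maxwell fields
gives $\varphi^\dagger Z\varphi\,dA_0=2\pi T^{ab}\nabla_ak_b\,dA_r$.

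We choose $\Lambda$ so that the bound also holds on the compact part of the
exterior where our estimates take place. It does not depend on the height of
the membrane. If $k$ is a Killing vector throughout the exterior, as one can
arrange for a static hole, then $\Lambda=0$.

\section{The electrical laws of the stretched horizon}

In this section we replace the layer $0\le r\le h$, where $h\le h_0$, by a
membrane at $r=h$. We define its Ohm's law, derive its Joule's law, and then
compare its exterior field with the true one.

\textbf{Step (a)} Ohm's law.

The tangential electric field and the conduction current seen by $k$ are the
projections of $E_a=F_{ab}k^b$ and $4\pi K_a=F_{ab}(l^b-Vn^b)$ onto the plane
of $m,\bar m$. Their components are
\begin{equation}
E_m=-\Phi_0+V\bar\Phi_2,\qquad 4\pi K_m=-\Phi_0-V\bar\Phi_2. \label{EK}
\end{equation}
The power entering the membrane is
\begin{equation}
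P=\int_{r=h}\vec E\cdot\vec K\,\frac{dA_h}{w}
=\frac1{2\pi}\int_S\big(|\varphi_0|^2-V^2|\varphi_2|^2\big)_{r=h}\,dA_0 .
\label{P}
\end{equation}
At $h=0$ these formulas give $\vec E=4\pi\vec K$ and
$P=\int4\pi|\vec K|^2dA_0$, the laws of Refs.~\cite{damour,znajek,cwg}.

For $h>0$, a membrane law must specify the field $\varphi_2$ sent back into the
exterior. Let $\mathcal P_N$ be the space of triples
$\psi=(\psi_0,\psi_1,\psi_2)$ of polynomials in $r$ with degrees at most
$N$, $N$ and $N-1$. For $N=0$ this means $\psi_2=0$. The $3N+2$ coefficients of
$\psi$ are fields on the membrane. For $\chi\in\mathcal P_N$ define
\begin{equation}
\mathcal B(\psi,\varphi_0;\chi)=\int_0^h\chi^\dagger L\psi\,dr
+\bar\chi_0(h)\big[\psi_0(h)-\varphi_0(h)\big],
\end{equation}
where $\varphi_0(h)$ is the boundary value of the exterior field.

\textbf{Definition.} \emph{Ohm's law of order $N$ is}
\begin{equation}
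\varphi_2(h)=\psi_2(h),\qquad
\mathcal B(\psi,\varphi_0;\chi)=0\quad\text{for all }\chi\in\mathcal P_N.
\label{law}
\end{equation}

The first equation reads $4\pi K_m=E_m-2V\bar\psi_2(h)/a$, so $N=0$ is the
usual Ohm's law. The second is a finite system of first-order differential
equations in $(t,x^A)$, whose coefficients are moments of the geometry of the
removed layer. In a basis of $\mathcal P_N$, the matrices multiplying the
derivatives are Hermitian, and the one multiplying $\partial_t$ is positive
definite by (P1). The system is therefore symmetric hyperbolic. The exterior
field enters it only through the undifferentiated source $\varphi_0(h)$.

\textbf{Step (b)} Joule's law.

Let $\|\psi\|^2=\int_S\int_0^h\psi^\dagger G^t\psi\,dr\,dA_0$, and let
$\|\varphi\|^2$ be the corresponding integral over $\Sigma_t\cap\{r>h\}$. Thus
$\|\varphi\|^2/2\pi$ is the exterior field energy. Take $\chi=\psi$, apply
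Eq.~(\ref{id}), and use
\[
2\,\mathrm{Re}\,\bar\psi_0(\psi_0-\varphi_0)
=|\psi_0|^2+|\psi_0-\varphi_0|^2-|\varphi_0|^2 .
\]
Since $V=0$ on $H$, we obtain the identity
\begin{align}
2\,\mathrm{Re}\int_S\mathcal B(\psi,\varphi_0;\psi)\,dA_0
={}&\frac{d}{dt}\|\psi\|^2+D[\psi,\varphi]
+\int_S\!\int_0^h\psi^\dagger Z\psi\,dr\,dA_0\nonumber\\
&-\int_S\big(|\varphi_0|^2-V^2|\psi_2|^2\big)_{r=h}dA_0, \label{mem}
\end{align}
where
\begin{equation}
D[\psi,\varphi]=\int_S\big(|\psi_0(0)|^2+|\psi_0(h)-\varphi_0(h)|^2\big)dA_0 .
\end{equation}
Introduce two surface currents by $4\pi K'_m=-\psi_0(0)$ and
$4\pi K''_m=\psi_0(h)-\varphi_0(h)$. Equations (\ref{P}), (\ref{law}) and
(\ref{mem}) then give \emph{Joule's law of order $N$}:
\begin{equation}
P=\frac{d}{dt}\frac{\|\psi\|^2}{2\pi}+\dot Q+P_g,\qquad
\dot Q=\frac{D}{2\pi}=\int_S4\pi\big(|\vec K'|^2+|\vec K''|^2\big)dA_0\ge0 .
\label{joule}
\end{equation}
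The incoming power is stored, turned into heat in two sheets of resistivity
$4\pi$, or exchanged with the geometry. The last contribution,
$P_g=(2\pi)^{-1}\int_S\int_0^h\psi^\dagger Z\psi\,dr\,dA_0$, vanishes when $k$ is
a Killing vector near $H$.

In the exterior, Eq.~(\ref{id}) gives
\begin{equation}
\frac{d}{dt}\|\varphi\|^2
+\int_S\big(|\varphi_0|^2-V^2|\varphi_2|^2\big)_{r=h}dA_0
\le2\Lambda\|\varphi\|^2 . \label{ext}
\end{equation}

To solve the coupled problem we use the following standard result
\cite{lp,mo,rauch}. Consider a symmetric hyperbolic system with smooth
coefficients and a boundary matrix of constant rank. Prescribe $L^2$ initial
data and $L^2$ boundary values for the incoming characteristic variables. Then
there is a unique solution, continuous in time with values in $L^2$. Its
outgoing variables have $L^2$ traces, and the energy identity holds for it. By
(P1), our incoming variable is $\varphi_2$ and our outgoing variable is
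$\varphi_0$.

On a time interval of length $\delta$, prescribe $\varphi_2(h)=f\in L^2$ and
solve the exterior problem. Insert $\varphi_0(h)$ into the membrane system,
solve it, and read off $\psi_2(h)$. For the difference of two inputs,
Eqs.~(\ref{ext}) and the energy estimate for the membrane system give
\[
\|\varphi_0(h)\|_{L^2}\le C\|f\|_{L^2},\qquad
\|\psi_2(h)\|_{L^2}\le C\delta\,\|\varphi_0(h)\|_{L^2}.
\]
Here $C$ depends on $h$, $N$ and $T$, but not on $\delta$ or the data. For small
$\delta$ the map $f\mapsto\psi_2(h)$ is a contraction, and its fixed point
solves Eq.~(\ref{law}). Repeating the argument covers $[0,T]$. Finally, the
boundary terms cancel when Eqs.~(\ref{mem}) and (\ref{ext}) are added. We have
proved the following.

\textbf{Theorem 1.} \emph{For every $N\ge0$ and $0<h\le h_0$, the exterior
equations with the law (\ref{law}) have a unique solution for compactly
supported data of finite energy. It satisfies Joule's law (\ref{joule}) and}
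\begin{equation}
\frac{d}{dt}\big(\|\varphi\|^2+\|\psi\|^2\big)+2\pi\dot Q
\le2\Lambda\big(\|\varphi\|^2+\|\psi\|^2\big),
\end{equation}
\emph{where $\Lambda$ is independent of $h$ and $N$.}

\textbf{Step (c)} Accuracy.

Let $\varphi^*$ be a true Maxwell field, smooth on $r\ge0$. We first approximate
it in $\mathcal P_N$. Let $\Pi_{N-1}$ be the orthogonal projection of
$L^2(0,h)$ onto polynomials of degree less than $N$, and let $P_N$ be the
Legendre polynomial. Set
\begin{equation}
I_Nf=\Pi_{N-1}f+\big[f(h)-(\Pi_{N-1}f)(h)\big]P_N(2r/h-1),\qquad I_{-1}=0 .
\end{equation}
For $N\ge0$, $I_N$ preserves polynomials of degree at most $N$. The difference
$I_Nf-f$ vanishes at $r=h$ and is orthogonal to polynomials of degree less than
$N$. Since $|P_j|\le1$, the norm of $I_N$ on continuous functions is at most
$2N^2+1$. Define
\[
\psi^*=(I_N\varphi_0^*,\,I_N\varphi_1^*,\,I_{N-1}\varphi_2^*),\qquad
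\eta=\psi^*-\varphi^* .
\]

Let $(\varphi,\psi)$ be the membrane solution with the initial data of
$(\varphi^*,\psi^*)$, and put $e=\varphi-\varphi^*$ and $\theta=\psi-\psi^*$.
These errors have zero initial data. Because $L\varphi^*=0$ and $\eta_0(h)=0$,
they satisfy
\begin{equation}
Le=0,\qquad e_2(h)=\theta_2(h)+\eta_2(h),\qquad
\mathcal B(\theta,e_0;\chi)=-\int_0^h\chi^\dagger L\eta\,dr . \label{err}
\end{equation}
The contraction argument also solves this forced problem, so $\varphi^*$ need
not have compact support.

The only term in $L\eta$ that could cost a power of $h$ is $-\partial_r\eta_0$.
Integrate it by parts. As $\eta_0$ is orthogonal to $\partial_r\chi_0$, only a
boundary value survives:
\begin{equation}
\int_0^h\chi^\dagger L\eta\,dr=\bar\chi_0(0)\eta_0(0)
+\int_0^h\Big[\chi^\dagger(G^t\partial_t+G^A\nabla_A+B)\eta
+V^2\bar\chi_2\partial_r\eta_2\Big]dr . \label{res}
\end{equation}
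By (P2), the last integrand is bounded by $C|\chi|_V\,\Xi$, where
\[
\Xi=|\eta|_V+|\partial_t\eta|_V+|\nabla\eta|_V+V^{3/2}|\partial_r\eta_2| .
\]
Moreover $|e_2(h)|^2=|\theta_2(h)|^2+|\eta_2(h)|^2$, because $\eta_2(h)=0$ for
$N\ge1$ and $\theta_2=0$ for $N=0$.

Put $\mathcal E=\|e\|^2+\|\theta\|^2$ and
\[
b_1^2=\int_S\big(|\eta_0(0)|^2+V(h)^2|\eta_2(h)|^2\big)dA_0,\qquad
b_2^2=\int_S\!\int_0^h\Xi^2\,dr\,dA_0 .
\]
Add Eqs.~(\ref{mem}) and (\ref{ext}) for $(e,\theta)$, and use
$2|\theta_0(0)\eta_0(0)|\le\frac12|\theta_0(0)|^2+2|\eta_0(0)|^2$. The result is
\[
\frac{d\mathcal E}{dt}+\frac12D[\theta,e]
\le2\Lambda\mathcal E+2b_1^2+Cb_2\,\mathcal E^{1/2}.
\]
Gronwall's inequality now yields
\begin{equation}
\sup_{t\le T}\mathcal E^{1/2}+\Big(\int_0^TD[\theta,e]\,dt\Big)^{1/2}
\le Ce^{\Lambda T}\Big(\mathcal E(0)^{1/2}+\|b_1\|_{L^2(0,T)}
+\|b_2\|_{L^1(0,T)}\Big), \label{master}
\end{equation}
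with $C$ independent of both $h$ and $N$. For our data, $\mathcal E(0)=0$.

First fix $N$. Let $M(t)$ be the maximum over the collar of
$|\partial_r^j\varphi^*|$, $|\partial_r^j\partial_t\varphi^*|$ and
$|\partial_r^j\nabla\varphi^*|$ for $j\le N+1$. Subtract a Taylor polynomial
before applying $I_N$ or $I_{N-1}$, and rescale $[0,h]$ to $[0,1]$. This gives
\begin{equation}
|\eta_0|+|\eta_1|\le C_Nh^{N+1}M,\qquad
|\eta_2|+h|\partial_r\eta_2|\le C_Nh^NM. \label{eta}
\end{equation}
The bounds on $|\eta_i|$ also hold for $\partial_t\eta_i$ and $\nabla\eta_i$,
since these derivatives commute with $I_N$. As $V\le Ch$, we find
$\Xi\le C_Nh^{N+1/2}M$, and hence $b_1+b_2\le C_Nh^{N+1}M$. The redshift factor
thus compensates for the lower degree of $\psi_2$.

Next fix $h$. The truncated Chebyshev series in $r$ of a smooth function
approximates it, together with its first derivatives, faster than any power of
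$1/N$. Subtract this series in place of the Taylor polynomial. The operator
$I_N$ costs a factor $O(N^2)$, and by Markov's inequality $\partial_r$ costs at
most a further $2N^2/h$. So $b_1$ and $b_2$ decrease faster than any power of
$1/N$.

Finally, $\psi_0(0)-\varphi_0^*(0)=\theta_0(0)+\eta_0(0)$ and
$\psi_0(h)-\varphi_0(h)=\theta_0(h)-e_0(h)$. Therefore Eq.~(\ref{master}) also
bounds $\vec K'-\vec K_H$ and $\vec K''$, where $\vec K_H$ is the true horizon
current. We arrive at the main result.

\textbf{Theorem 2.} \emph{Let $H$ be a Weakly Isolated Horizon of type (I) or
(II), and let $\varphi^*$ be a smooth Maxwell field. The membrane of order $N$,
started as above, satisfies}
\begin{equation}
\sup_{0\le t\le T}\|\varphi-\varphi^*\|
\le C_N\,e^{\Lambda T}\,h^{N+1}\big(\|M\|_{L^1(0,T)}+\|M\|_{L^2(0,T)}\big).
\label{main}
\end{equation}
\emph{The same bound holds for $\vec K'-\vec K_H$ and $\vec K''$ in
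$L^2([0,T]\times S)$. In particular, the heat produced by the membrane differs
from the Joule heat of $H$ by $O(h^{N+1})$. At fixed $h$, all these errors
decrease faster than any power of $1/N$. If $k=\partial_t$ is a Killing vector
throughout the exterior, then $\Lambda=0$ and $C_N$ is independent of $T$.}

One may instead start $\psi$ from the Taylor polynomials of $\varphi^*$ at
$r=h$, which require only exterior data. Then $\mathcal E(0)^{1/2}=O(h^{N+1})$,
so the order in $h$ is unchanged.

\textbf{Step (d)} Constant resistivity.

Suppose the membrane obeys $\vec E=\varrho\vec K$ with a constant
$\varrho\ge0$. By Eq.~(\ref{EK}), this means
\[
V\bar\varphi_2=\Gamma\varphi_0\quad\text{at }r=h,\qquad
\Gamma=\frac{4\pi-\varrho}{4\pi+\varrho}.
\]
The error $e=\varphi-\varphi^*$ then satisfies
$V\bar e_2-\Gamma e_0=\Gamma\varphi_0^*-V\bar\varphi_2^*$ at $r=h$.

Let $v(t,x)$ be a smooth field of spin weight one, supported in $0<t<T$. Let
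$Y$ be smooth, with $Y(0)=1$ and $Y=0$ on $[1,\infty)$. Multiply the first row
of $Le=0$ by $\bar v\,Y((r-h)/h_0)$ and integrate by parts. The boundary term is
$\int\bar v\,e_0(h)$, and the volume terms are at most $C\sup_t\|e\|$ by (P2).

Now multiply the last row by $vV^{-1}Y((r-h)/h^p)$. The boundary term is
$-\int v\,Ve_2(h)$. The volume terms are bounded by the integral of $C|e|$ over
a layer of thickness $h^p$, in which $V$ is comparable to $h^p$. By the
Cauchy--Schwarz inequality, they too are at most $C\sup_t\|e\|$. Hence
\begin{equation}
\Big|\int_0^T\!\!\int_S\bar v\,
\big(\Gamma\varphi_0^*-V\bar\varphi_2^*\big)_{r=h}\,dA_0\,dt\Big|
\le C_v\sup_{t\le T}\|e\|,
\end{equation}
with $C_v$ independent of $h$. Letting $h\to0$, and using Theorem 2 for the
upper bound, we obtain the following.

\textbf{Theorem 3.} \emph{If $\varrho\ne4\pi$ and $\vec K_H$ does not vanish
identically during $0<t<T$, then $\sup_{t\le T}\|\varphi-\varphi^*\|$ stays
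bounded away from zero as $h\to0$. If $\varrho=4\pi$, $\kappa>0$, and
$\varphi_2^*$ does not vanish identically on that part of $H$, then this error
lies between two positive multiples of $h$ for small $h$.}

\section{Relaxation rates and quasinormal modes}

In this section we take $\kappa>0$ and study the internal dynamics of the
membrane. We find its relaxation rates, show that they cannot be avoided, and
determine which quasinormal modes it reproduces.

Put $r=hy$ and divide the $\chi_2$ equations of (\ref{law}) by $\kappa h^2$. By
Eq.~(\ref{np}), their coefficients converge as $h\to0$ to those of
\begin{equation}
\int_0^1y\,\bar\chi_2\Big[(\partial_t+\kappa+\kappa y\partial_y)\psi_2
-\bar m(\psi_1)+\lambda\psi_0-2\hat\pi\psi_1\Big]dy=0 .
\end{equation}
In this limit the coefficient of $y^{j-1}$ in $\psi_2$ relaxes at the rate
$j\kappa=2\pi jT_H$, for $j=1,\dots,N$, whatever the shape and rotation of $H$.
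Here $T_H=\kappa/2\pi$ is the Hawking temperature.

For the sharp statements we specialize to
\begin{equation}
ds^2=-2U(r)du^2+2\,du\,dr+R(r)^2d\Omega^2, \label{sph}
\end{equation}
with $U$ and $R$ analytic near $r=0$. Expand in spin-weighted harmonics with
$\ell\ge1$, and let the radial amplitude of $\varphi_i$ be $e^{st}f_i(r)$. With
$c=\sqrt{\ell(\ell+1)/2}\,/R$, the three rows of $L$ become
\begin{equation}
sf_0-f_0'-cf_1,\qquad sf_1+c(f_0+Uf_2),\qquad
U\big[(1-U)sf_2+(Uf_2)'-cf_1\big]. \label{rows}
\end{equation}
Set $b=Uf_2$ and eliminate $f_1$. The field equations are then
\begin{equation}
f_0'=sf_0+\frac{c^2}{s}(f_0+b),\qquad
b'=sb-\frac{s}{U}b-\frac{c^2}{s}(f_0+b). \label{ode}
\end{equation}
The point $r=0$ is a regular singularity with exponents $0$ and $-s/\kappa$.
For $s\notin\{0,-\kappa,-2\kappa,\dots\}$ there is an analytic solution
$(f_0,b)^{\rm in}=(1,0)+O(r)$. For $s\notin\kappa\mathbb Z$ there is a second
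solution $(f_0,b)^{\rm out}=r^{-s/\kappa}[(0,1)+O(r)]$. The expansions below
hold at fixed $\ell$, locally uniformly in $s$ away from these excluded points.

\textbf{Step (a)} The true response.

The response of the layer is $\zeta(s,h)=(b/f_0)^{\rm in}|_{r=h}$. By
Eq.~(\ref{ode}) it obeys a flow equation of the type found in Ref.~\cite{il},
\begin{equation}
\partial_h\zeta+\frac sU\zeta=-\frac{c^2}{s}(1+\zeta)^2 .
\end{equation}
Write $\zeta=\sum_{j\ge1}z_j(s)h^j$, and let $[\,\cdot\,]_j$ denote the
coefficient of $h^j$. Then
\begin{equation}
\Big(j+\frac s\kappa\Big)z_j=-\frac1s\big[c^2(1+\zeta)^2\big]_{j-1}
-s\sum_{i=1}^{j-1}\Big[\frac hU\Big]_i z_{j-i}. \label{rec}
\end{equation}
In particular $z_1=-\kappa c(0)^2/[s(s+\kappa)]$. By induction, $z_j$ is
rational in $s$, with poles only among $0,-\kappa,\dots,-j\kappa$, and the last
of these is at most simple.

Also by induction, $z_j$ is a polynomial in $\ell(\ell+1)$ of degree at most
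$j$. Its term of degree $j$ is $(-c(0)^2/s)^ja_j$, where
\[
a_0=1,\qquad (j+s/\kappa)\,a_j=\sum_{i=0}^{j-1}a_ia_{j-1-i}.
\]
At $s=-j\kappa$, each $a_i$ with $i<j$ has sign $(-1)^i$. All terms in the sum
for $a_j$ then have the same sign, so the sum is nonzero. Thus the residue of
$z_j$ there is a polynomial in $\ell(\ell+1)$ of degree exactly $j$, and
\begin{equation}
\operatorname*{Res}_{s=-j\kappa}z_j\ne0
\quad\text{for all but finitely many }\ell. \label{resid}
\end{equation}
The exceptional values are instances of pole-skipping \cite{bdv}.

This also explains why simple truncation fails. Fix an imaginary $s\ne0$, an
order $N\ge1$ and a small $h$. The sum $\sum_{j\le N}z_jh^j$ is a nonconstant
polynomial in $\ell(\ell+1)$, so its modulus exceeds one for large $\ell$. By
Eq.~(\ref{P}), a membrane with that response would emit more power than it
receives.

\textbf{Step (b)} The response of the membrane.

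Let $\zeta_N(s,h)=U(h)\psi_2(h)$ be computed from Eq.~(\ref{law}) with
$f_0(h)=1$. Joule's law gives $|\zeta_N|\le1$ for $\mathrm{Re}\,s\ge0$ and every
$\ell$, wherever $\zeta_N$ is defined.

Use the variable $y$, and divide the $\chi_0,\chi_1,\chi_2$ equations by
$1,h,\kappa h^2$ respectively. We get a finite linear system that is analytic in
$h$ and affine in $s$. By Eq.~(\ref{rows}), at $h=0$ it is
\begin{gather*}
-\int_0^1\bar\chi_0\,\partial_y\psi_0\,dy+\bar\chi_0(1)[\psi_0(1)-1]=0,\qquad
s\psi_1+c(0)\psi_0=0,\\
\int_0^1y\,\bar\chi_2\big[(s+\kappa+\kappa y\partial_y)\psi_2
-c(0)\psi_1\big]dy=0 .
\end{gather*}
The first equation has only the solution $\psi_0=1$. To see this, take
$\chi_0=(1-y)\partial_y\psi_0$ and then $\chi_0=1$. The system is block
triangular, and its determinant is a nonzero constant times
$s^{N+1}\prod_{j=1}^N(s+j\kappa)$. Hence $\zeta_N$ is analytic in $h$ near zero,
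and its Taylor coefficients are rational in $s$ with poles only among
$0,-\kappa,\dots,-N\kappa$.

Insert into this system the interpolant $\psi^*$ of the analytic solution,
normalized by $f_0(h)=1$. By Eqs.~(\ref{res}) and (\ref{eta}), the three rescaled
residuals are $O(h^{N+1})$, $O(h^{N+1})$ and $O(h^N)$. The inverse matrix stays
bounded as $h\to0$, so $\psi_2(h)-f_2(h)=O(h^N)$. Multiplying by $U(h)$ gives
\begin{equation}
\zeta-\zeta_N=h^{N+1}d_N(s)+O(h^{N+2}). \label{dN}
\end{equation}
Here $d_N$ is $z_{N+1}$ minus a rational function that is regular at
$-(N+1)\kappa$. By Eq.~(\ref{resid}), $d_N$ is a nonzero rational function for
all but finitely many $\ell$.

\textbf{Step (c)} Quasinormal modes.

Suppose the outer boundary condition selects a nonzero solution $(f_0,b)^+$
that is holomorphic in $s$ on some domain. An example is the outgoing solution
of Schwarzschild spacetime, away from the negative real axis. Define $r_*$ by
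$r_*'=1/U-2$ and $r_*=\kappa^{-1}\ln r+O(r)$. By Eq.~(\ref{ode}),
\[
W(s)=e^{sr_*}\big(f_0^{\rm in}b^+-b^{\rm in}f_0^+\big)
\]
is independent of $r$, and
$(f_0,b)^+=A(s)(f_0,b)^{\rm in}+W(s)(f_0,b)^{\rm out}$ with $A$ holomorphic. The
quasinormal frequencies are the zeros of $W$.

For small $h$, the modes of the membrane problem are the zeros of
$W_N=e^{sr_*}f_0^{\rm in}(b^+-\zeta_Nf_0^+)|_{r=h}$. Since
$W_N-W=e^{sr_*}f_0^{\rm in}f_0^+(\zeta-\zeta_N)$, Eq.~(\ref{dN}) gives
\begin{equation}
W_N=W(s)\big[1+O(h^{N+2})\big]+h^{N+1+s/\kappa}A(s)\big[d_N(s)+O(h)\big].
\label{WN}
\end{equation}

If $\mathrm{Re}\,s>-(N+1)\kappa$, then $W_N\to W$ locally uniformly. By
Hurwitz's theorem, a zero $s_0$ of multiplicity $\mathsf m$ attracts exactly
$\mathsf m$ zeros of $W_N$, and there are no other limit points. These zeros
obey $|s-s_0|^{\mathsf m}\le Ch^{N+1+\mathrm{Re}\,s/\kappa}$. They therefore
converge at least like a positive power of $h$, which allows us to replace $s$
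by $s_0$ in the exponent.

If $\mathrm{Re}\,s<-(N+1)\kappa$, then instead
$h^{-N-1-s/\kappa}W_N\to Ad_N$ locally uniformly. At a quasinormal frequency
$s_0$ we have $A(s_0)\ne0$, because the outer solution is nonzero. So no
membrane mode approaches $s_0$ unless $d_N(s_0)=0$.

\textbf{Theorem 4.} \emph{For the metric (\ref{sph}) and fixed $\ell$, let
$s_0\notin\kappa\mathbb Z$ be a quasinormal frequency of multiplicity
$\mathsf m$. If $\mathrm{Re}\,s_0>-(N+1)\kappa$, exactly $\mathsf m$ modes of the
membrane of order $N$ converge to $s_0$, with error}
\[
O\big(h^{(N+1+\mathrm{Re}\,s_0/\kappa)/\mathsf m}\big).
\]
\emph{If $\mathrm{Re}\,s_0<-(N+1)\kappa$ and $d_N(s_0)\ne0$, none does. For all
but finitely many $\ell$, $d_N$ has only finitely many zeros, so both this
half-plane and the order in Eq.~(\ref{dN}) are sharp.}

The case $N=0$ is the obstruction of Ref.~\cite{bhp}. Each further order widens
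the accessible half-plane by $\kappa$ while keeping the heat nonnegative.

\textbf{Step (d)} Necessity of the relaxation rates.

Consider any other linear law whose response $\tilde\zeta(s,h)$ at the given
$\ell$ is rational in $s$, of degree bounded independently of $h$. This covers
stationary, spherically symmetric laws with a fixed number of auxiliary fields
and derivatives. Suppose that $\tilde\zeta-\zeta=O(h^{N+1})$ uniformly on some
closed disc in $\mathrm{Re}\,s>0$. Then
\[
h^{-N-1}\Big(\tilde\zeta-\sum_{i\le N}z_ih^i\Big)
\]
is bounded on that disc. Write it as a quotient of polynomials of bounded
degree, with the largest coefficient of the denominator of modulus one. The
numerators are bounded on the disc, so their coefficients are bounded.

Fix $1\le j\le N$. Assume that, along some sequence $h\to0$, $\tilde\zeta$ has
no pole in a fixed disc about $-j\kappa$. Along a subsequence, the denominators
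converge to a nonzero polynomial. Inside that disc, choose a circle about
$-j\kappa$ that has radius less than $\kappa$ and avoids the zeros of the limit.
The quotient is bounded on this circle, and $z_i$ has no pole inside it for
$i<j$. Cauchy's theorem gives
\[
0=\frac1{2\pi i}\oint\tilde\zeta\,ds
=h^j\operatorname*{Res}_{s=-j\kappa}z_j+O(h^{j+1}),
\]
which contradicts Eq.~(\ref{resid}).

\textbf{Theorem 5.} \emph{For all but finitely many $\ell$, every response of
bounded degree that agrees with the true one to $O(h^{N+1})$ in the above sense
has poles converging to each of}
\[
s=-2\pi jT_H,\qquad j=1,\dots,N .
\]

For these multipoles, therefore, no instantaneous law improves on the order of
Ohm's law, and each additional order requires a new relaxation mode. The rates
of these modes determine the Hawking temperature.

\section{Conclusions and discussions}

The Ohm's law and Joule's law of an Isolated Horizon are the first members of a
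sequence of laws for a timelike membrane. Each member is local and well posed,
and has nonnegative heat. The law of order $N$ reproduces the exterior field and
the horizon heat with error $O(h^{N+1})$, and the sequence converges even when
the membrane is held at a fixed height. No symmetry is needed, because the
vanishing shear of the horizon supplies the estimate that would otherwise come
from a Killing vector. In spherical symmetry, the order of accuracy and the
range of recovered quasinormal modes are sharp, and the relaxation rates are
forced.

Three limitations remain. We have treated test Maxwell fields and not
gravitational perturbations. For a rotating asymptotically flat hole, $k$ cannot
be both Killing and timelike everywhere, so the factor $e^{\Lambda T}$ remains in
Eq.~(\ref{main}), and we make no claim about stability for infinite time in that
case. Finally, the spectral statements hold at each fixed multipole and are not
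uniform in $\ell$.

\end{document}
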